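\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}

\title[Products of minors and constituents of plethysms]{Products of minors and the maximal and minimal constituents of generalized Foulkes modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Paget and Wildon's rule for the maximal and minimal constituents of a generalized Foulkes module, or equivalently, of a plethysm of two Schur functions. Each tableau family tuple in the rule indexes a product of minors of a generic matrix. These products span the weight spaces of the module, and none of them vanishes, because a polynomial ring has no zero divisors. Young's rule then completes the proof. The argument stays within the symmetric group and also gives explicit homomorphisms.
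\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a partition of $m \in \N$ and $\nu$ a partition of $n \in \N$, with rational Specht modules $S^\mu$ and $S^\nu$. The wreath product $S_m \wr S_n \le S_{mn}$ acts on
\[ S^\mu \oslash S^\nu = (S^\mu)^{\otimes n} \otimes S^\nu \]
as follows: the base group $S_m^n$ acts factor by factor on $(S^\mu)^{\otimes n}$, while the top group $S_n$ permutes these $n$ factors and acts on $S^\nu$. Inducing gives the \emph{generalized Foulkes module}
\[ H_\mu^\nu = (S^\mu \oslash S^\nu)\big\uparrow_{S_m \wr S_n}^{S_{mn}}. \]
We say that a partition $\lambda$ is a \emph{constituent} of a module if $S^\lambda$ is a summand of it. Paget and Wildon \cite{PW} found the maximal and minimal constituents of $H_\mu^\nu$ in the dominance order. Our purpose is to prove their two theorems in about two pages, using only textbook facts on Specht modules.

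A \emph{composition} is a sequence of non-negative integers with finite sum; trailing zeros are ignored. We write $\gamma \unrhd \delta$ if $\gamma_1 + \cdots + \gamma_i \ge \delta_1 + \cdots + \delta_i$ for all $i$. The words `maximal' and `minimal' always refer to this order. The next definition is taken from \cite{PW}.

\begin{definition}\label{defn:tuples}\leavevmode
\begin{enumerate}
\item[(i)] A tableau with entries in $\N$ is \emph{conjugate-semistandard} if its transpose is semistandard. Thus entries increase strictly along rows and weakly down columns.
\item[(ii)] Let $\eta$ and $\kappa = (\kappa_1,\ldots,\kappa_c)$ be partitions. A \emph{conjugate-semistandard tableau family tuple of shape $\eta^\kappa$}, or \emph{tuple} for short, is a sequence $\T = (\T_1,\ldots,\T_c)$ in which $\T_j$ is a set of $\kappa_j$ conjugate-semistandard $\eta$-tableaux. The sets may overlap.
\item[(iii)] The \emph{weight} of a tableau or tuple is the composition $\gamma$ in which $\gamma_i$ counts all its entries equal to $i$. When $\gamma$ is a partition, the \emph{type} is the conjugate partition $\gamma'$.
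\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem 1.2]{PW}}]\label{thm:max}
Put $\eta = \mu'$. A partition is a maximal constituent of $H_\mu^\nu$ if and only if it is maximal among the partitions occurring as weights of tuples of shape $\eta^{\nu'}$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{PW}}]\label{thm:min}
Put $\kappa = \nu'$ for even $m$ and $\kappa = \nu$ for odd $m$. A partition is a minimal constituent of $H_\mu^\nu$ if and only if it is minimal among the types of tuples of shape $\mu^\kappa$.
\end{theorem}

The idea of the proof is to read each set $\T_j$ as a set of columns of a generic matrix. The requirement that its tableaux be distinct then says that a minor is non-zero.

\begin{example}
Take $\mu = (2,1)$ and $\nu = (3,1)$, as in the exercise in \cite[Example 1.4]{PW}. The tableaux
\[ s = \begin{matrix} 1 & 2 \\ 1 & \end{matrix}\,, \qquad
   t = \begin{matrix} 1 & 2 \\ 2 & \end{matrix}\,, \qquad
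   u = \begin{matrix} 1 & 3 \\ 1 & \end{matrix} \]
have weights $(2,1)$, $(1,2)$ and $(2,0,1)$. The first of these weights dominates the other two, and the weight of any further conjugate-semistandard $(2,1)$-tableau is dominated by the second or third. Since $\nu' = (2,1,1)$, the maximal weights come from $(\{s,t\},\{s\},\{s\})$ and $(\{s,u\},\{s\},\{s\})$. So the maximal constituents of $H_\mu^\nu$ are $(7,5)$ and $(8,3,1)$. In the proof these two tuples appear as the polynomials
\[ \begin{vmatrix} x_{1,s} & x_{1,t} \\ x_{2,s} & x_{2,t} \end{vmatrix} x_{1,s}^2
\qquad\text{and}\qquad
\begin{vmatrix} x_{1,s} & x_{1,u} \\ x_{2,s} & x_{2,u} \end{vmatrix} x_{1,s}^2 . \]
\end{example}

\subsection*{Background}
The Frobenius characteristic of $H_\mu^\nu$ is the plethysm $s_\nu \circ s_\mu$, so the two theorems give partial answers to Stanley's problem of decomposing plethysms \cite[Problem 9]{Stanley}. The proof in \cite{PW} models $H_\mu^\nu$ by tableaux whose entries are tableaux. One direction controls the cancellation in a signed sum over five groups of permutations; the other uses a basis adapted to Pieri's rule.

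The shortest earlier treatment that we know is due to de Boeck, Paget and Wildon \cite[Theorem 1.5]{BPW}. They describe the maximal constituents by \emph{plethystic semistandard tableaux}, which also count their multiplicities. The proof uses an explicit basis for a composition of Schur functors, and highest-weight vectors. That description also follows from Iijima's monomial expansion of $s_\nu \circ s_\mu$ \cite[Theorem 3.5]{Iijima} by the triangularity argument given by Bessenrodt, Bowman and Paget in \cite[\S 2.4]{BBP}. To reach Theorem~\ref{thm:max} by either route, one orders the inner tableaux and applies semistandard tableau theory a second time, to the outer partition $\nu$. One must then compare plethystic tableaux with tuples, whose sets need not fit together to make increasing rows, and transfer the result to the symmetric group.

The proof below needs none of these steps. To show that a weight space is non-zero, a spanning set of non-zero vectors serves as well as a basis, and the tuples themselves index such a set. All that we need to know about $S^\nu$ for this is that one polytabloid generates it.

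The ingredients are classical. Lemma~\ref{lemma:weights} is the usual triangularity argument, which we share with \cite{BBP}. The first two isomorphisms in \eqref{eq:chain} are the rule for composing polynomial functors (see \cite[Ch.~I, Appendix A]{Macdonald}). Realizing Schur modules by products of minors goes back to Deruyts (see \cite[\S 8.1]{Fulton}), and Fink, M\'esz\'aros and St.~Dizier read off the weights of flagged Weyl modules from such products in \cite[Theorem 7]{FMS}. The sign twist is the one in \cite[\S 7]{PW}. Our contribution is to see that, with columns indexed by tableaux, these products give both directions of Paget and Wildon's rule at once.

\subsection*{Outline}
In \S\ref{sec:prelim} we recall Young's rule and reduce the problem to finding weights. In \S\ref{sec:model} we describe the weight spaces of $H_\mu^\nu$, and in \S\ref{sec:proofs} we deduce both theorems. The final section is not needed for the proofs. It shows that the method also recovers the explicit homomorphisms and the multiplicity bound that accompany the theorems in \cite{PW}.

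\section{Preliminary definitions and results}\label{sec:prelim}

Modules are right modules over $\Q$. For modules $X$ and $Y$ for a finite group $G$, let $X \otimes_G Y$ be the quotient of $X \otimes Y$ by the relations $xg \otimes yg = x \otimes y$ for $g \in G$. This is the ordinary tensor product over $\Q G$, with $Y$ made into a left module by inversion. It commutes with direct sums and satisfies Frobenius reciprocity: $(Z\!\uparrow_K^G) \otimes_G Y \cong Z \otimes_K Y$ for $K \le G$. If $X$ and $Y$ are finite-dimensional, its dimension is the inner product of their characters.

\subsection{Specht modules and Young's rule}
Let $E$ be a vector space with basis $v_1, v_2, \ldots$, and let $S_r$ act on $E^{\otimes r}$ by permuting places. For a composition $\gamma$ of $r$, the \emph{Young permutation module} $M^\gamma$ is the span of the basis tensors having $\gamma_i$ factors equal to $v_i$ for each $i$. Thus $E^{\otimes r} = \bigoplus_\gamma M^\gamma$. For a partition $\lambda$ of $r$, set
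\[ e_\lambda = a_{\lambda'_1} \otimes a_{\lambda'_2} \otimes \cdots \in M^\lambda,
\quad\text{where}\quad
a_k = \sum_{\sigma \in S_k} \sgn(\sigma)\, v_{1\sigma} \otimes \cdots \otimes v_{k\sigma}. \]
This is the polytabloid of the $\lambda$-tableau numbered down its columns, and $S^\lambda$ is the submodule that it generates.

We use the following facts from \cite[4.12, 6.7 and \S\S 13--14]{James}. The $S^\lambda$ are absolutely irreducible and form a complete set of non-isomorphic simple $\Q S_r$-modules. They satisfy $S^\lambda \otimes \sgn \cong S^{\lambda'}$. Finally, \emph{Young's rule} states that the multiplicity $[M^\gamma : S^\lambda]$ is the number $K_{\lambda\gamma}$ of semistandard $\lambda$-tableaux of weight $\gamma$. Hence, for each finite-dimensional $\Q S_r$-module $V$,
\begin{equation}\label{eq:young}
\dim (V \otimes_{S_r} M^\gamma) = \sum_\lambda [V : S^\lambda]\, K_{\lambda\gamma}.
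\end{equation}

\subsection{Weights}
We call $\gamma$ a \emph{weight} of $V$ if the \emph{weight space} $V \otimes_{S_r} M^\gamma$ is non-zero.

\begin{lemma}\label{lemma:weights}
The maximal constituents of $V$ are its maximal weights. This remains true if we consider only those weights that are partitions.
\end{lemma}

\begin{proof}
In a semistandard tableau, the entries at most $i$ lie in the first $i$ rows. So $K_{\lambda\gamma} \ne 0$ implies $\lambda \unrhd \gamma$, and $K_{\lambda\lambda} = 1$. By \eqref{eq:young}, every constituent of $V$ is a weight, and every weight is dominated by a constituent. Both claims follow.
\end{proof}

\section{A model for the weight spaces of generalized Foulkes modules}\label{sec:model}

Let $\C$ be the set of conjugate-semistandard $\eta$-tableaux, where $\eta = \mu'$. Let
\[ R = \Q[\,x_{i,t} : i \in \N,\ t \in \C\,], \]
and grade $R$ by giving $x_{i,t}$ the weight of $t$. For $t_1,\ldots,t_k \in \C$ define
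\[ [t_1,\ldots,t_k] = \det (x_{i,t_j})_{1 \le i,j \le k}. \]
This minor is zero if two of the $t_j$ coincide. Otherwise it is the determinant of a matrix of distinct indeterminates, and so is non-zero. Given a tuple $\T = (\T_1,\ldots,\T_c)$ of shape $\eta^{\nu'}$, list each $\T_j$ in any order and set
\[ \Delta_\T = [\T_1][\T_2] \cdots [\T_c]. \]
The choice of orders affects only the sign. The polynomial $\Delta_\T$ is homogeneous of the same weight as $\T$.

\begin{proposition}\label{prop:model}
For each composition $\gamma$ of $mn$, the weight space $H_\mu^\nu \otimes_{S_{mn}} M^\gamma$ is isomorphic to the span of the $\Delta_\T$, where $\T$ runs over the tuples of shape $\eta^{\nu'}$ and weight $\gamma$.
\end{proposition}

\begin{proof}
Let $W = S^\mu \otimes_{S_m} E^{\otimes m}$. By \eqref{eq:young}, its summand $S^\mu \otimes_{S_m} M^\alpha$ has dimension $K_{\mu\alpha}$, which is the number of tableaux in $\C$ of weight $\alpha$. We may therefore choose a basis $\{w_t : t \in \C\}$ of $W$ in which $w_t$ has the weight of $t$. Let $R_n$ be the span of the monomials of degree $n$ in $R$. There are linear maps
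\begin{equation}\label{eq:chain}
\begin{split}
H_\mu^\nu \otimes_{S_{mn}} E^{\otimes mn}
&\cong \bigl( (S^\mu)^{\otimes n} \otimes S^\nu \bigr) \otimes_{S_m \wr S_n} (E^{\otimes m})^{\otimes n} \\
&\cong S^\nu \otimes_{S_n} W^{\otimes n}
\hookrightarrow E^{\otimes n} \otimes_{S_n} W^{\otimes n}
\cong R_n .
\end{split}
\end{equation}
The first is Frobenius reciprocity. For the second, pair the $k$th copy of $S^\mu$ with the $k$th copy of $E^{\otimes m}$, and take the quotient by the base group before the top group. The third is injective because $S^\nu$ is a direct summand of $E^{\otimes n}$, by Maschke's theorem. The last is
\[ (v_{i_1} \otimes \cdots \otimes v_{i_n}) \otimes (w_{t_1} \otimes \cdots \otimes w_{t_n})
\longmapsto x_{i_1,t_1} \cdots x_{i_n,t_n}; \]
it is bijective because the $S_n$-orbits on these basis tensors are the multisets of $n$ pairs $(i,t)$. All four maps preserve weight, measured in the right-hand factor of each tensor product.

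Since $e_\nu$ generates $S^\nu$ and $e_\nu \sigma \otimes w = e_\nu \otimes w\sigma^{-1}$ for $\sigma \in S_n$ and $w \in W^{\otimes n}$, the space $S^\nu \otimes_{S_n} W^{\otimes n}$ is spanned by the elements $e_\nu \otimes (w_{t_1} \otimes \cdots \otimes w_{t_n})$. By the definition of $e_\nu$, the image of such an element in $R_n$ is
\[ [t_1,\ldots,t_{\nu'_1}]\,[t_{\nu'_1+1},\ldots,t_{\nu'_1+\nu'_2}] \cdots . \]
This is zero if some bracket repeats a tableau. Otherwise it is $\pm\Delta_\T$, where $\T$ is the tuple formed by the brackets, and every tuple arises in this way. Now take the component of weight $\gamma$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:max} and~\ref{thm:min}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Each $\Delta_\T$ is a product of non-zero elements of the integral domain $R$, so is non-zero. By Proposition~\ref{prop:model}, the weights of $H_\mu^\nu$ are therefore exactly the weights of the tuples of shape $\eta^{\nu'}$. Now apply Lemma~\ref{lemma:weights}.
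\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Exchanging two blocks of size $m$ takes $m$ transpositions. So an element $(\sigma_1,\ldots,\sigma_n;\pi)$ of $S_m \wr S_n$ has sign $\sgn(\sigma_1) \cdots \sgn(\sigma_n) \sgn(\pi)^m$ in $S_{mn}$. Since $S^\mu \otimes \sgn \cong S^{\mu'}$ and $S^\nu \otimes \sgn^{\otimes m} \cong S^{\kappa'}$, we get
\begin{equation}\label{eq:twist}
H_\mu^\nu \otimes \sgn \cong H_{\mu'}^{\kappa'}.
\end{equation}
Conjugation reverses the dominance order on partitions of $mn$ (see \cite[Ch.~I, (1.11)]{Macdonald}). Hence $\lambda$ is a minimal constituent of $H_\mu^\nu$ if and only if $\lambda'$ is a maximal constituent of $H_{\mu'}^{\kappa'}$. By Theorem~\ref{thm:max}, this holds if and only if $\lambda'$ is maximal among the partitions that are weights of tuples of shape $\mu^\kappa$; that is, if and only if $\lambda$ is minimal among their types.
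\end{proof}

Lemma~\ref{lemma:weights} applies to all compositions, so the same proof shows that a maximal weight of a tuple is automatically a partition. This strengthening was stated at the end of \cite[\S 7]{PW} and proved, for plethystic tableaux, in \cite{BPW}.

\section{Homomorphisms and their linear relations}\label{sec:homs}

For $t \in \C$, let $v(t) \in E^{\otimes m}$ be the basis tensor whose indices are the entries of $t$, read row by row. Let $\T$ be a tuple of shape $\eta^{\nu'}$ and weight $\gamma$. Put $v(\T) = v(t_1) \otimes \cdots \otimes v(t_n)$, where $t_1,\ldots,t_n$ lists $\T_1$, then $\T_2$, and so on, in the orders used for $\Delta_\T$. Let $z = e_\mu^{\otimes n} \otimes e_\nu \in H_\mu^\nu$. Define a homomorphism $f_\T : M^\gamma \to H_\mu^\nu$ on basis tensors $v$ by
\[ f_\T(v) = \sum_{\sigma \in S_{mn} \,:\, v(\T)\sigma = v} z\sigma . \]

\begin{proposition}\label{prop:homs}
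As $\T$ runs over the tuples of shape $\eta^{\nu'}$ and weight $\gamma$, the $f_\T$ span $\Hom_{\Q S_{mn}}(M^\gamma, H_\mu^\nu)$ and satisfy exactly the same linear relations as the $\Delta_\T$. In particular, each $f_\T$ is non-zero. If $\gamma = \lambda$ is a maximal weight, then the same holds for their restrictions to $S^\lambda$, and $[H_\mu^\nu : S^\lambda]$ is the dimension of the span of the $\Delta_\T$.
\end{proposition}

\begin{proof}
We first check that we may take $w_t = e_\mu \otimes v(t)$ in the proof of Proposition~\ref{prop:model}. The last two maps in \eqref{eq:chain}, with $\mu$ and $E$ in place of $\nu$ and $W$, send $e_\mu \otimes v(t)$ to a product of minors of a generic matrix $(y_{i,b})$, one minor for each row of $t$. In the lexicographic order with $y_{1,1} > y_{1,2} > \cdots > y_{2,1} > \cdots$, the leading monomial of each minor is its main diagonal. So the exponent of $y_{i,b}$ in the leading monomial of the product is the number of entries $b$ in column $i$ of $t$. These numbers determine $t$. The $e_\mu \otimes v(t)$ are therefore linearly independent, and by \eqref{eq:young} they form a basis of $W$. With this choice, \eqref{eq:chain} sends $z \otimes v(\T)$ to $\Delta_\T$.

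Next consider the map $H_\mu^\nu \otimes_{S_{mn}} M^\gamma \to \Hom_{\Q S_{mn}}(M^\gamma, H_\mu^\nu)$ that sends $h \otimes u$, for a basis tensor $u$, to the homomorphism $v \mapsto \sum_{u\sigma = v} h\sigma$. Fix $u$ and let $K$ be its stabilizer. By Frobenius reciprocity, the two sides are the $K$-coinvariants and the $K$-invariants of $H_\mu^\nu$, and the map becomes $h \mapsto \sum_{\sigma \in K} h\sigma$. This is an isomorphism in characteristic zero. It sends $z \otimes v(\T)$ to $f_\T$, which proves the claims on $M^\gamma$.

Finally, let $\lambda$ be maximal. By Young's rule, $S^\lambda$ occurs once in $M^\lambda$, and all other constituents of $M^\lambda$ strictly dominate $\lambda$. None of these occurs in $H_\mu^\nu$. So restriction to $S^\lambda$ is an isomorphism from $\Hom_{\Q S_{mn}}(M^\lambda, H_\mu^\nu)$ to $\Hom_{\Q S_{mn}}(S^\lambda, H_\mu^\nu)$.
\end{proof}

Applying this to $H_{\mu'}^{\kappa'}$ and using \eqref{eq:twist} gives a non-zero homomorphism $S^\lambda \to H_\mu^\nu$ for each tuple of shape $\mu^\kappa$ and minimal type $\lambda$. Similarly, \eqref{eq:young}, Proposition~\ref{prop:model} and \eqref{eq:twist} show that, for every partition $\lambda$, the multiplicity $[H_\mu^\nu : S^\lambda]$ is at most the number of tuples of shape $\mu^\kappa$ and type $\lambda$. This is \cite[Theorem 6.1]{PW}.

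\end{document}
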